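# The radical of a vertex operator algebra and polynomial relations among modes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V=\bigoplus_{n\in\mathbb Z}V_n$ be a non-zero vertex operator algebra over $\mathbb C$, with vacuum $\mathbf 1$, conformal vector $\omega$ and central charge $c$. Write $Y(v,z)=\sum_n v_nz^{-n-1}$ and $L(n)=\omega_{n+1}$. The *zero mode* $o(v)$ depends linearly on $v$ and equals $v_{k-1}$ for $v\in V_k$. For a weak $V$-module $M$ put
$$J_M(V)=\{v\in V\mid o(v)=0\text{ on }M\}.$$
The *radical* of $V$ is $J(V)=J_V(V)$. We set $J_1(V)=J(V)\cap V_1$ and $C=\ker L(-1)\subset V$.

Dong, Li, Mason and Montague [DLMM] proved that
$$J(V)=J_1(V)+(L(0)+L(-1))V\tag{1.1}$$
when $V$ is of *CFT type*, meaning that $V_n=0$ for $n<0$ and $V_0=\mathbb C\mathbf 1$. They left open the description of those $V$ with $J_1(V)\neq0$. Dong and Mason [DM2] later obtained the analogue of (1.1) for $J_M(V)$, with $V$ simple and of CFT type and $M$ admissible.

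We strengthen these results in three ways. We remove the hypotheses on $V$ and $M$. We pass from linear relations among zero modes to polynomial relations among all modes. Finally, we determine the relations that hold on a single weight space of large weight.

Call $M$ *faithful* if $Y_M(v,z)\ne0$ for all $v\neq0$. Every weak module is faithful over a quotient of $V$, so part (ii) below covers all weak modules.

**Theorem 1.** *Let $V$ be any vertex operator algebra.*

(i) *Equation (1.1) holds.*

(ii) *If $M$ is a faithful weak module, then*
$$J_M(V)=\big(J_M(V)\cap(C\oplus J_1(V))\big)+(L(0)+L(-1))V.$$

(iii) *With extensions taken in the category of weak modules,*
$$J(V)/(L(0)+L(-1))V\;\cong\;J_1(V)/L(-1)V_0\;\cong\;\operatorname{Ext}^1_V(V,V).$$

In particular, for $V$ of CFT type, $J_1(V)\ne0$ exactly when the adjoint module has a non-split self-extension.

Our principal result concerns Borcherds' Lie algebra [B]
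$$\mathfrak g=V[t,t^{-1}]\big/\big(L(-1)+\tfrac d{dt}\big)V[t,t^{-1}].$$
If $a(m)$ denotes the class of $at^m$, the bracket is
$$[a(m),b(n)]=\sum_{i\ge0}\binom mi(a_ib)(m+n-i).\tag{1.2}$$
This Lie algebra acts on every weak module $M$ by $a(m)\mapsto a_m$. Let $\mathcal A_M\subset\operatorname{End}M$ be the image of $U(\mathfrak g)$, that is, the algebra of finite sums of products of modes. Let $\mathfrak z$ be the center of $\mathfrak g$, which is computed in Proposition 2.3, and let $\mathcal Z_M\subset \mathcal A_M$ be the image of $U(\mathfrak z)$.

Following [DRY], call $V$ *$\pi_2$-injective* if the map $V\otimes V\to V((z))$, $a\otimes b\mapsto Y(a,z)b$, is injective. Call $M$ *torsion-free* if $Y_M(a,z)w\ne0$ whenever $a\ne0$ and $w\neq0$. A simple vertex operator algebra is $\pi_2$-injective, and all of its weak modules are torsion-free (see Section 3).

**Theorem 2.** (i) *Let $V$ be $\pi_2$-injective and let $M\ne0$ be a torsion-free weak module. For example, $V$ may be simple and $M$ any non-zero weak module. Choose a totally ordered basis of a complement of $\mathfrak z$ in $\mathfrak g$. Then the ordered monomials in this basis form a basis of $\mathcal A_M$ over $\mathcal Z_M$.*

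(ii) *For arbitrary $V$, the kernel of $U(\mathfrak g)\to\operatorname{End}V$ is generated by $\mathbf 1(-1)-1$ and the elements $h(0)$, $h\in J_1(V)$, if and only if $V$ is $\pi_2$-injective.*

Thus if $V$ is simple and $v^1,\dots,v^r$ are linearly independent modulo $\mathbb C\mathbf 1+J_1(V)+(L(0)+L(-1))V$, then the operators
$$o(v^1)^{k_1}\cdots o(v^r)^{k_r}\qquad(k_i\ge0)\tag{1.3}$$
are linearly independent on every non-zero weak module. The theorems of [DLMM] and [DM2] concern the range $k_1+\dots+k_r\le1$.

The next two theorems deal with one weight space at a time.

**Theorem 3.** *Let $V$ and $M$ be as in Theorem 2(i), and assume that $M=\bigoplus_{n\ge0}M_{\lambda+n}$, where $L(0)$ acts on $M_\mu$ as the scalar $\mu$. For each finite-dimensional subspace $F\subset\mathcal A_M$ there is an integer $N$ such that, for $n\ge N$ and $P\in F$,*
$$PM_{\lambda+n}=0\iff P\in\mathcal A_M\,(L(0)-\lambda-n).$$

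The integer $N$ is not made explicit. In the setting of [DLMM], where $V$ need not be simple, there is a sharp bound and one test vector suffices.

**Theorem 4.** *Let $V$ be of CFT type, let $n\ge2$, and let $v\in V_0\oplus\dots\oplus V_n$. Then*
$$o(v)L(-n)\mathbf 1=0\iff v\in V_1+\mathbb C(\omega-n\mathbf 1)+(L(0)+L(-1))V.$$
*Consequently $o(v)V_n=0$ if and only if*
$$v\in\{h\in V_1\mid h_0V_n=0\}+\mathbb C(\omega-n\mathbf 1)+(L(0)+L(-1))V.$$
*For every $n\geq 2$, both assertions can fail for $v\in V_{n+1}$.*

Theorem 2 has precedents for particular Lie algebras. Annihilators were shown to be centrally generated by Chari [C] for Verma modules over Kac–Moody algebras, and by Biswal and Sierra [BS] for non-trivial integrable highest weight modules over affine algebras. Simplicity of the non-zero central quotients of the enveloping algebra is proved in [BS] for affine algebras and by Pham and Tan [PT] for the Virasoro algebra. Those results involve the modes of generating fields, whereas $\mathfrak g$ contains the modes of every state.

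Our proof uses a form of the non-degeneracy of Etingof and Kazhdan [EK], established for simple $V$ by Li [L3]; see also [DM1] and [DRY]. We prove the version that we need. The elements $h$ with $h_0=0$, taken modulo $L(-1)V$, are the Casimir elements of [BDHK]. The extensions in Theorem 1(iii) are built from a first-order version of Li's $\Delta$-operator [L2]. Standard facts about vertex operator algebras and their modules can be found in [LL].

## 2. Central modes

In this section $V$ is arbitrary. From now on we abbreviate $L(-1)$ to $T$. On any weak module $M$ one has
$$[T,Y_M(u,z)]=Y_M(Tu,z)=\tfrac d{dz}Y_M(u,z),\tag{2.1}$$
$$[a_m,Y_M(u,z)]=\sum_{i\ge0}\binom mi z^{m-i}Y_M(a_iu,z),\tag{2.2}$$
and on $V$ one has skew symmetry,
$$Y(a,z)b=e^{zT}Y(b,-z)a.\tag{2.3}$$
We also write $L(n)$ for $\omega(n+1)\in\mathfrak g$. For homogeneous $a$, the element $a(n)$ is an eigenvector of $\operatorname{ad}L(0)$ with eigenvalue $\operatorname{wt}a-n-1$, called its *degree*. This gives a grading $\mathfrak g=\bigoplus_r\mathfrak g_r$.

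**Lemma 2.1.** *If $T^ra=0$ for some $r\ge1$, then $a\in C$ and $a_n=0$ for $n\ne-1$. Moreover $C\subset V_0$.*

*Proof.* By (2.1) the $r$-th derivative of $Y(a,z)$ vanishes, so $a_n=0$ for $n\ge0$. By (2.3), $\omega_na=0$ for $n\geq0$. Hence $Ta=L(0)a=0$, and $Y(a,z)$ is constant. ∎

For $x\in\mathfrak g$ define $D_x:V\to V[z,z^{-1}]$, linearly in $x$, by
$$D_{a(m)}u=\sum_{i\ge0}\binom miz^{m-i}a_iu.$$
This is well defined because $(Ta)_i=-ia_{i-1}$ and $(i+1)\binom m{i+1}=m\binom{m-1}i$. Extend $Y_M(\,\cdot\,,z)$ to $V[z,z^{-1}]$ by $\mathbb C[z,z^{-1}]$-linearity. Then (2.2) reads
$$[x,Y_M(u,z)]=Y_M(D_xu,z).\tag{2.4}$$

**Lemma 2.2.** *Let $M$ be a faithful weak module. For $x\in\mathfrak g$ these conditions are equivalent:*

(a) $x\in\mathfrak z$;

(b) *the action of $x$ on $M$ commutes with all modes;*

(c) $D_x=0$.

*Proof.* Clearly (a) implies (b). By (1.2), $[x,u(n)]$ is the class of $t^n(D_xu)(t)$, so (c) implies (a).

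Assume (b) and put $p(z)=D_xu$, so that $Y_M(p(z),z)=0$ by (2.4). After multiplying by a power of $z$ we may take $p$ to be a polynomial. Applying $\frac d{dz}-\operatorname{ad}T$ and using (2.1) gives $Y_M(p'(z),z)=0$. If $p\ne0$, repeating this shows that its leading coefficient has zero vertex operator on $M$, contrary to faithfulness. So (c) holds. ∎

Since $V$ is faithful over itself, $x\mapsto D_x$ embeds $\mathfrak g/\mathfrak z$ in $\operatorname{Hom}(V,V[z,z^{-1}])$.

**Proposition 2.3.** $\mathfrak z=\{b(-1)+h(0)\mid b\in C,\ h\in J_1(V)\}$.

*Proof.* These elements are central by (1.2) and Lemma 2.1.

Conversely, let $x\in\mathfrak z$ be the class of $p\in V[t,t^{-1}]$. The bracket $[L(-1),x]=0$ is the class of $-p'$, so $p'=Tq+q'$ for some $q\in V[t,t^{-1}]$. Write $q=s'+bt^{-1}$ with $s\in V[t,t^{-1}]$ and $b\in V$. Taking residues gives $Tb=0$. Hence $(p-q-Ts)'=0$, and
$$p=(Ts+s')+bt^{-1}+h$$
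for some $h\in V$. Thus $x=b(-1)+h(0)$.

Both $x$ and $b(-1)$ have degree zero, so we may replace $h$ by its component of weight one. As $h(0)$ is central, $(h_0u)(-1)=[h(0),u(-1)]=0$ for all $u$. Applying this to $\mathbf 1$ gives $h_0u=0$. ∎

**Lemma 2.4.** *The linear map $\hat o:V\to\mathfrak g_0$ given by $\hat o(v)=v(k-1)$ for $v\in V_k$ is surjective, with kernel $(L(0)+T)V$. Hence*
$$\hat o^{-1}(\mathfrak z)=C+J_1(V)+(L(0)+T)V.$$

*Proof.* Sending $v\in V_k$ to $vt^{k-1}$ identifies $V$ with the degree zero part of $V[t,t^{-1}]$. The degree zero part of the image of $T+\frac d{dt}$ is spanned by the elements $(Ta)t^k+kat^{k-1}$ with $a\in V_k$. These correspond to $(T+L(0))a$. The last assertion follows from Proposition 2.3. ∎

## 3. Polynomial relations

This section contains the proof of Theorem 2. The idea is to commute a relation of degree $d$ with $d$ vertex operators. This turns its leading term into a relation among products of $d$ vertex operators, and we first show that no such relation exists.

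For a weak module $M$, define a map, linear over the Laurent polynomials, by
$$\Phi_d:V^{\otimes d}\otimes M[z_1^{\pm1},\dots,z_d^{\pm1}]\to M[[z_1^{\pm1},\dots,z_d^{\pm1}]],$$
$$a^1\otimes\dots\otimes a^d\otimes w\mapsto Y_M(a^1,z_1)\cdots Y_M(a^d,z_d)w.$$
We use weak associativity: given $u\in V$ and $w\in M$, for all large $l$ and all $a\in V$,
$$(y+z)^lY_M(u,y+z)Y_M(a,z)w=(y+z)^lY_M(Y(u,y)a,z)w.\tag{3.1}$$

**Lemma 3.1.** *The kernel of $\Phi_1$ is stable under $\rho\otimes1$ for $\rho\in\mathcal A_V$, and under $1\otimes\frac d{dz}$. If $V$ is simple, every weak module is torsion-free.*

*Proof.* Let $\sum_iY_M(a^i,z)w^i(z)=0$. By (3.1), for large $l$,
$$(y+z)^l\sum_iY_M(Y(u,y)a^i,z)w^i(z)=0.$$
The sum lies in $M((z))((y))$, where multiplication by $y+z$ is invertible. Hence $\sum_iY_M(u_na^i,z)w^i(z)=0$ for all $u$ and $n$, which is the first assertion.

In particular $\sum_iY_M(Ta^i,z)w^i(z)=0$. Subtracting this from the derivative of the original relation gives the second assertion.

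Finally, for $w\neq0$ the set $\{a\mid Y_M(a,z)w=0\}$ is an ideal by the first assertion, and it does not contain $\mathbf 1$. ∎

The next lemma adapts a density argument from the theory of prime rings (cf. [M]).

**Lemma 3.2.** *Let $V$ be simple or $\pi_2$-injective, and let $a^1,\dots,a^r\in V$ be linearly independent. Then some $\rho\in\mathcal A_V$ satisfies $\rho a^1\ne0$ and $\rho a^i=0$ for $i>1$.*

*Proof.* We first show that every module homomorphism $\varphi$ from a submodule $I\subset V$ to $V$ is a scalar. For simple $V$ this is Schur's lemma, since an endomorphism of $V$ has an eigenvector in $V_0$. In the other case, for $a,b\in I$, skew symmetry gives
$$Y(a,z)\varphi(b)=\varphi\big(e^{zT}Y(b,-z)a\big)=e^{zT}Y(b,-z)\varphi(a)=Y(\varphi(a),z)b.$$
So $a\otimes\varphi(b)=\varphi(a)\otimes b$ for all $a,b\in I$, and $\varphi$ is a scalar.

Now induct on $r$, the case $r=1$ being trivial. Let $\Lambda$ be the left ideal of elements of $\mathcal A_V$ that annihilate $a^3,\dots,a^r$. If the lemma fails, then $\rho a^2\mapsto\rho a^1$ for $\rho\in\Lambda$ is a well-defined homomorphism $\Lambda a^2\to V$. It is therefore a scalar $\kappa$, and $\Lambda$ annihilates $a^1-\kappa a^2$. This contradicts the inductive hypothesis for $a^1-\kappa a^2,a^3,\dots,a^r$. ∎

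**Proposition 3.3.** *If $V$ is simple or $\pi_2$-injective and $M$ is torsion-free, then every $\Phi_d$ is injective. In particular, a simple $V$ is $\pi_2$-injective.*

*Proof.* Suppose $\ker\Phi_1\ne0$. By Lemmas 3.1 and 3.2 it contains a non-zero element $a\otimes w(z)$. Multiplying by a power of $z$ and differentiating, we may make $w(z)$ a non-zero constant. This contradicts torsion-freeness.

For $d>1$, write an element of $\ker\Phi_d$ as a finite sum $\sum_{i,p}z_1^p\,a^i\otimes\xi_{i,p}$. Here the $a^i$ are linearly independent, and the $\xi_{i,p}$ lie in the domain of $\Phi_{d-1}$, taken in the variables $z_2,\dots,z_d$. Then
$$\sum_iY_M(a^i,z_1)\sum_pz_1^p\,\Phi_{d-1}(\xi_{i,p})=0.$$
Apply the case $d=1$ to the coefficient of each monomial in $z_2,\dots,z_d$. This gives $\Phi_{d-1}(\xi_{i,p})=0$, so $\xi_{i,p}=0$ by induction.

The last assertion follows by taking $d=1$ and $M=V$. ∎

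*Proof of Theorem 2(i).* Let $\{x_i\}$ be the chosen basis. For $I=(i_1\le\dots\le i_e)$ write $x_I=x_{i_1}\cdots x_{i_e}$ and $|I|=e$. These monomials span $\mathcal A_M$ over the central subalgebra $\mathcal Z_M$, by the Poincaré–Birkhoff–Witt theorem. Consider a relation
$$\sum_{|I|\le d}\alpha_Ix_I=0\quad\text{on }M,\qquad\alpha_I\in\mathcal Z_M.\tag{3.2}$$
It suffices to show that $\alpha_I=0$ whenever $|I|=d$, and we may assume $d\ge1$.

Fix $u^1,\dots,u^d\in V$ and put $\partial_jB=[B,Y_M(u^j,z_j)]$. For $S\subset\{1,\dots,d\}$, let $\partial_S$ be the composite of the $\partial_j$ with $j\in S$, smaller indices being applied first. Each $\partial_j$ is a derivation that kills $\mathcal Z_M$. The Leibniz rule gives
$$\partial_d\cdots\partial_1(x_{i_1}\cdots x_{i_e})=\sum_{f}\big(\partial_{f^{-1}(1)}x_{i_1}\big)\cdots\big(\partial_{f^{-1}(e)}x_{i_e}\big),\tag{3.3}$$
where $f$ runs over all maps $\{1,\dots,d\}\to\{1,\dots,e\}$. The factors in each product involve disjoint sets of variables, so the products are defined.

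Suppose that $j<k$ are the two smallest elements of $S$. By (2.4), $\partial_Sx$ is obtained by taking further commutators of
$$[Y_M(D_xu^j,z_j),Y_M(u^k,z_k)].$$
By locality, it is annihilated by a power of $z_j-z_k$. Hence, for large $l$, multiplication by $\Pi=\prod_{j<k}(z_j-z_k)^l$ removes from (3.3) every term in which $f$ is not injective. If $e<d$ nothing remains. If $e=d$ only the bijections remain, and for large $l$ locality lets us reorder their factors.

Applying $\Pi\,\partial_d\cdots\partial_1$ to (3.2) therefore gives, for all $w\in M$,
$$\Pi\sum_{|I|=d}\ \sum_{\sigma\in S_d}Y_M(D_{x_{i_{\sigma(1)}}}u^1,z_1)\cdots Y_M(D_{x_{i_{\sigma(d)}}}u^d,z_d)\,\alpha_Iw=0.$$
The map $\Phi_d$ is injective, and its domain is a free module over the Laurent polynomials. So we may remove both $\Phi_d$ and $\Pi$:
$$\sum_{|I|=d}\ \sum_{\sigma\in S_d}(D_{x_{i_{\sigma(1)}}}u^1)(z_1)\otimes\dots\otimes (D_{x_{i_{\sigma(d)}}}u^d)(z_d)\otimes\alpha_Iw=0.$$
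This holds for all $u^1,\dots,u^d$ and $w$. Consequently
$$\sum_{|I|=d}\ \sum_{\sigma\in S_d}D_{x_{i_{\sigma(1)}}}\otimes\dots\otimes D_{x_{i_{\sigma(d)}}}\otimes\alpha_I=0$$
in $\operatorname{Hom}(V,V[z,z^{-1}])^{\otimes d}\otimes\operatorname{End}M$. The $D_{x_i}$ are linearly independent by Lemma 2.2. For $I=(i_1\le\dots\le i_d)$, the coefficient of $D_{x_{i_1}}\otimes\dots\otimes D_{x_{i_d}}$ is a positive integer multiple of $\alpha_I$. Hence $\alpha_I=0$. ∎

Together with Lemma 2.4, this proves the independence of the operators (1.3). Here we use that $C=\mathbb C\mathbf 1$ when $V$ is $\pi_2$-injective: for $b\in C$ we have $Y(b,z)\mathbf 1=b=Y(\mathbf 1,z)b$, so $b\otimes\mathbf 1=\mathbf 1\otimes b$.

*Proof of Theorem 2(ii).* Let $\mathcal I$ be the ideal generated by the stated elements. It annihilates $V$. If $V$ is $\pi_2$-injective, then $C=\mathbb C\mathbf 1$, so by Proposition 2.3 the ordered monomials span $U(\mathfrak g)/\mathcal I$ over $\mathbb C$. By part (i) they are linearly independent on $V$. Thus $\mathcal I$ is the whole kernel.

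Conversely, suppose that $\mathcal A_V=U(\mathfrak g)/\mathcal I$. Let $\mathfrak z'\subset\mathfrak g_0$ be the span of $\mathbf 1(-1)$ and the $h(0)$ with $h\in J_1(V)$. By the Poincaré–Birkhoff–Witt theorem, the associated graded algebra of $\mathcal A_V$ is $S(\mathfrak g/\mathfrak z')$. In particular $\mathcal A_V$ is a domain. The operators $b_{-1}$ with $b\in C$ form a finite-dimensional subalgebra, so they are scalars. Hence $C=\mathbb C\mathbf 1$.

Let $\sum_iY(a^i,z)b^i=0$, with all $a^i$ and $b^i$ homogeneous. For $w\in V$, (3.1) shows that a power of $y+z$ annihilates
$$\sum_iY(a^i,y+z)Y(b^i,z)w\in V((y))((z)).$$
Cancel this power and apply $e^{-z\,\partial/\partial y}$. We obtain $\sum_ia^i_mb^i_n=0$ for all $m,n\in\mathbb Z$. Therefore $\sum_ia^i(m)b^i(n)=0$ in $S^2(\mathfrak g/\mathfrak z')$.

Choose $p,q\ge1$ with $0<\operatorname{wt}a^i+p<\operatorname{wt}b^j+q$ for all $i,j$, and take $m=-p-1$, $n=-q-1$. The degrees of the $a^i(m)$ and of the $b^j(n)$ then form disjoint sets of positive integers. It follows that $\sum_ia^i(m)\otimes b^i(n)=0$ in $\mathfrak g\otimes\mathfrak g$. Applying this to $\mathbf 1\otimes\mathbf 1$ gives
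$$(T^p\otimes T^q)\sum_ia^i\otimes b^i=0.$$
By Lemma 2.1, $\sum_ia^i\otimes b^i=a\otimes\mathbf 1+\mathbf 1\otimes b$ for some $a,b\in V$. The original relation now reads $e^{zT}a+b=0$. So $a\in C=\mathbb C\mathbf 1$ and $b=-a$, and the tensor vanishes. ∎

## 4. A single weight space

Here we prove Theorems 3 and 4. Let $V$ and $M$ be as in Theorem 3. If $\omega=0$, both conditions of that theorem hold for every $P$ as soon as $\lambda+n\ne0$. So assume $\omega\ne0$. Then $L(0)\notin\mathfrak z$, because $[L(0),L(-2)]\mathbf 1=2\omega$.

Write $\mathcal A=\mathcal A_M$, $\mathcal Z=\mathcal Z_M$ and $M_{\le K}=\bigoplus_{j\le K}M_{\lambda+j}$. Choose an ordered homogeneous basis of a complement of $\mathfrak z$ in $\mathfrak g$ whose last element is $L(0)$. Let $\mathcal A^d$ be the $\mathcal Z$-span of the ordered monomials of length at most $d$. It contains every product of at most $d$ elements of $\mathfrak g$. Let $\mathcal B$ be the $\mathcal Z$-span of the ordered monomials that do not involve $L(0)$.

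By Theorem 2, each element of $\mathcal A$ is uniquely of the form $\sum_iB_iL(0)^i$ with $B_i\in\mathcal B$. Hence, for $\mu\in\mathbb C$, right multiplication by $L(0)-\mu$ is injective, and
$$\mathcal A=\mathcal B\oplus\mathcal A(L(0)-\mu).\tag{4.1}$$
The projection $\pi_\mu$ onto $\mathcal B$ sends $\sum B_iL(0)^i$ to $\sum\mu^iB_i$. It is $\mathcal Z$-linear and preserves each $\mathcal A^d$.

**Lemma 4.1.** *For each $P\in\mathcal A$ there is a unique polynomial $Q_P(m)=\sum_jQ_{P,j}m^j$, with coefficients in $\mathcal A$, such that for every $K$,*
$$L(m)PL(-m)=Q_P(m)\quad\text{on }M_{\le K}\text{ for all sufficiently large integers }m.\tag{4.2}$$
*The map $P\mapsto Q_P$ is $\mathcal Z$-linear, and*
$$Q_{P(L(0)-\mu)}(m)=Q_P(m)(L(0)+m-\mu).\tag{4.3}$$

*Proof.* Uniqueness holds because, for each $w\in M$, (4.2) prescribes infinitely many values of the polynomial $Q_P(m)w$. Linearity and (4.3) follow from existence and uniqueness.

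For existence it suffices to treat a product $X=x_1\cdots x_d$ of homogeneous elements of $\mathfrak g$. For $S=\{s_1<\dots<s_p\}\subset\{1,\dots,d\}$ put
$$y_S(m)=[\cdots[[L(m),x_{s_1}],x_{s_2}],\dots,x_{s_p}]\in\mathfrak g,$$
and let $X^S$ be the product obtained from $X$ by omitting the factors indexed by $S$. Then $L(m)X=\sum_SX^Sy_S(m)$. The degree of $y_S(m)$ tends to $-\infty$ as $m\to\infty$, so $y_S(m)$ annihilates $M_{\le K}$ for large $m$. Thus (4.2) holds with
$$Q_X(m)=\sum_SX^S\,[y_S(m),L(-m)].\tag{4.4}$$

By (1.2), $y_S(m)$ is a finite sum of terms $f(m)\,a(m+r)$, where the polynomial $f$, the vector $a$ and the integer $r$ are independent of $m$. Moreover
$$[a(m+r),L(-m)]=\sum_{i\ge0}\binom{m+r}i(a_i\omega)(r+1-i).$$
So each bracket in (4.4) is a polynomial function of $m$ on all of $\mathbb Z$. ∎

Define
$$R_\mu(P)=\sum_jQ_{P,j}\,(\mu-L(0))^j.$$

**Lemma 4.2.** *If $\mu\ne c/24$, then $\ker R_\mu=\mathcal A(L(0)-\mu)$.*

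*Proof.* By (4.3), $R_\mu$ annihilates $\mathcal A(L(0)-\mu)$. In view of (4.1), it remains to show that $P\in\mathcal B$ and $R_\mu(P)=0$ imply $P=0$.

Applying $\pi_\mu$ to $R_\mu(P)=0$ gives $\pi_\mu(Q_{P,0})=0$. Let $X=x_1\cdots x_d$ be an ordered monomial in $\mathcal B$, where $x_s$ has degree $r_s$. Put $m=0$ in (4.4). The term $S=\emptyset$ vanishes, the terms with $|S|\ge2$ lie in $\mathcal A^{d-1}$, and $[[L(0),x_s],L(0)]=-r_s^2x_s$. Hence
$$Q_{X,0}\equiv-(r_1^2+\dots+r_d^2)X\pmod{\mathcal A^{d-1}}.$$
If all $r_s$ are zero, then every term vanishes and $Q_{X,0}=0$.

Suppose that $P$ contains a monomial with some $r_s\ne0$. A longest such monomial then occurs in $\pi_\mu(Q_{P,0})$ with non-zero coefficient, which is impossible. So every monomial in $P$ has all its factors in $\mathfrak g_0$, and $Q_{P,0}=0$. We may now cancel a right factor $\mu-L(0)$ from $R_\mu(P)=0$ and apply $\pi_\mu$ again. This gives
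$$\pi_\mu(Q_{P,1})=0.\tag{4.5}$$

Let $X$ be a monomial of length $d$ occurring in $P$. We compute the coefficient of $m$ in (4.4). The term $S=\emptyset$ equals
$$X\Big(2mL(0)+\frac c{12}(m^3-m)\Big).$$
For $x\in\mathfrak g_0$ the Jacobi identity gives
$$[[L(m),x],L(-m)]-[[L(-m),x],L(m)]=[[L(m),L(-m)],x]=0.$$
So the terms with $|S|=1$ are even polynomials in $m$, and contribute nothing. The remaining terms lie in $\mathcal A^{d-1}$. Therefore
$$\pi_\mu(Q_{X,1})\equiv\Big(2\mu-\frac c{12}\Big)X\pmod{\mathcal A^{d-1}}.$$
If $P\ne0$, this contradicts (4.5) on considering a longest monomial in $P$. ∎

*Proof of Theorem 3.* Elements of $\mathcal A(L(0)-\lambda-n)$ clearly annihilate $M_{\lambda+n}$.

For the converse, let $F'$ be the $\mathbb C$-span of the elements $Q_{P,j}L(0)^i$ with $P\in F$ and $0\le i\le j$. It is finite-dimensional, and it contains $R_\mu(F)$ for every $\mu$. The annihilators of the spaces $M_{\le K}$ in $F'$ form a decreasing chain with zero intersection. So we can fix $K$ such that no non-zero element of $F'$ annihilates $M_{\le K}$.

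Choose $m_0$ so that (4.2) holds on $M_{\le K}$ for all $P\in F$ and $m\ge m_0$. Choose $N\ge K+m_0$ so that $\lambda+n\ne c/24$ for all $n\ge N$.

Let $n\ge N$ and $\mu=\lambda+n$, and suppose that $P\in F$ annihilates $M_\mu$. For $w\in M_{\lambda+j}$ with $j\le K$, put $m=n-j\ge m_0$. Then $L(-m)w\in M_\mu$ and $(\mu-L(0))w=mw$, so
$$R_\mu(P)w=Q_P(m)w=L(m)PL(-m)w=0.$$
By the choice of $K$, $R_\mu(P)=0$. Lemma 4.2 completes the proof. ∎

**Corollary 4.3.** *Let $V$ and $M$ be as in Theorem 3, with $\omega\neq0$.*

(i) *A non-zero element of $\mathcal A_M$ annihilates only finitely many of the spaces $M_{\lambda+n}$.*

(ii) *Let $v^1,\dots,v^r$ be linearly independent modulo $\mathbb C\mathbf 1+\mathbb C\omega+J_1(V)+(L(0)+T)V$, and fix $d$. For all large $n$, the operators (1.3) with $\sum k_i\le d$ are linearly independent on $M_{\lambda+n}$.*

*Proof.* If $P\ne0$, then $\pi_\mu(P)$ is a non-zero polynomial in $\mu$, so (i) follows from Theorem 3. For (ii), Lemma 2.4 allows us to include $\hat o(v^1),\dots,\hat o(v^r)$, in this order, in the chosen basis. The span $F$ of the given monomials then lies in $\mathcal B$. Now use Theorem 3 and (4.1). ∎

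*Proof of Theorem 4.* Let $V$ be of CFT type, and let $a\in V_k$ with $1\le k\le n$. Since $a_{k-1}\mathbf 1=0$, the commutator formula gives
$$o(a)L(-n)\mathbf 1=-\sum_{j\ge0}\binom{1-n}j(L(j-1)a)_{k-n-j}\mathbf 1.$$
The terms $j=0$ and $j=1$ of the sum add up to $\big((n-k)+(1-n)k\big)a_{k-n-1}\mathbf 1$. Hence
$$o(a)L(-n)\mathbf 1=n(k-1)\frac{T^{n-k}a}{(n-k)!}-\sum_{j\ge2}\binom{1-n}j\frac{T^{n-k+j-1}L(j-1)a}{(n-k+j-1)!}.\tag{4.6}$$
For $k=1$ the right side vanishes, because $L(1)a\in\mathbb C\mathbf 1$ and $L(i)a=0$ for $i\ge2$. Also $o(\omega-n\mathbf 1)=L(0)-n$, and $o$ vanishes on $(L(0)+T)V$. This proves the implication from right to left.

Now suppose that $o(v)L(-n)\mathbf 1=0$. After subtracting a multiple of $\omega-n\mathbf 1$, we may assume that $v=v^1+\dots+v^k$ with $v^i\in V_i$ and $k\le n$. If $k\ge2$, then (4.6) gives
$$0=o(v)L(-n)\mathbf 1\equiv n(k-1)\frac{T^{n-k}v^k}{(n-k)!}\pmod{T^{n-k+1}V}.$$
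So $T^{n-k}(v^k-Tb)=0$ for some $b\in V_{k-1}$, and $v^k=Tb$ by Lemma 2.1. The vector $v-(L(0)+T)b$ has the same zero mode as $v$ and lies in $V_1\oplus\dots\oplus V_{k-1}$. Repeating this step brings us to $V_1$, which proves the first assertion. The second follows because $L(-n)\mathbf 1\in V_n$.

For sharpness, let $U$ be the universal Virasoro vertex operator algebra of any central charge. Let $W$ be its irreducible module of lowest weight $n+1$, with lowest weight vector $v$. Then $V=U\oplus W$ is a vertex operator algebra of CFT type in which $W$ is an ideal of square zero [LL, Section 4.8]. We have $o(v)V_n\subset W\cap V_n=0$.

Suppose that $v-(L(0)+T)b\in V_0\oplus V_1\oplus V_2$ for some $b$. Since $T$ is injective in positive weights, $b$ has no component of weight greater than $n$. Comparing components of weight $n+1$ gives $v\in TV_n\subset U$, which is false. So both assertions fail for $v$. ∎

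## 5. Theorem 1

Again $V$ is arbitrary. By Lemma 2.4, $(L(0)+T)V\subset J_M(V)$ for every weak module $M$.

Let $M$ be faithful and $v\in J_M(V)$. Then $\hat o(v)$ acts as zero on $M$, so it is central by Lemma 2.2. By Lemma 2.4,
$$v\in b+h+(L(0)+T)V$$
for some $b\in C$ and $h\in J_1(V)$, and then $b+h\in J_M(V)$. This proves (ii). If $M=V$, then $0=o(b+h)\mathbf 1=b$, which proves (i).

For the first isomorphism in (iii) it is now enough to show that
$$J_1(V)\cap(L(0)+T)V=TV_0.$$
The right side equals $(L(0)+T)V_0$, so it is contained in the left side. Conversely, let $(L(0)+T)b\in V_1$ with $b\neq0$. The lowest component of $b$ cannot have negative weight, since $L(0)$ is injective there. The highest cannot have positive weight, since $T$ is injective there. So $b\in V_0$, as required.

The following proposition completes the proof of Theorem 1.

**Proposition 5.1.** $\operatorname{Ext}^1_V(V,V)\cong J_1(V)/TV_0$.

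*Proof.* Let $0\to V\to E\to V\to0$ be an exact sequence of weak modules, and let $e\in E$ be a preimage of $\mathbf 1$. Both $L(0)e$ and $Te$ lie in the submodule $V$. Since $L(0)$ is invertible on $\bigoplus_{n\ne0}V_n$, we can choose $e$ with $L(0)e\in V_0$. This determines $e$ up to an element of $V_0$.

Put $h=Te$. Then $(L(0)-1)h=TL(0)e\in V_1$, which forces $h\in V_1$. For $u\in V$, (2.1) and (2.3) give
$$Y(h,z)u=e^{zT}Y_E(u,-z)Te=\frac d{dz}\big(e^{zT}Y_E(u,-z)e\big).$$
Taking residues, $h_0u=0$. So the extension determines a class $h+TV_0\in J_1(V)/TV_0$. This assignment respects Baer sums and scalar multiples, so it is a linear map on $\operatorname{Ext}^1_V(V,V)$.

If the class is zero, we can choose $e$ with $Te=0$. For any vector $e$ of a weak module with $Te=0$, the map $u\mapsto u_{-1}e$ is a module homomorphism ([L1]; [LL, Section 4.7]). Here it splits the sequence. Thus our map is injective.

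For surjectivity we use the following result of Li [L2, Section 2]. Let $W$ be a vertex operator algebra, and let $\Delta(z):W\to W[z,z^{-1}]$ be a linear map with
$$\Delta(z)\mathbf 1=\mathbf 1,\qquad[T,\Delta(z)]=-\Delta'(z),\qquad\Delta(z)Y(u,y)=Y(\Delta(z+y)u,y)\Delta(z).$$
Then $u\mapsto Y(\Delta(z)u,z)$ makes $W$ a weak $W$-module.

Given $h\in J_1(V)$, put
$$\delta(z)=\sum_{k\ge1}\frac{(-1)^{k-1}}kh_kz^{-k}.$$
Clearly $\delta(z)\mathbf 1=0$. From $h_0=0$ and $[T,h_k]=-kh_{k-1}$ we get $[T,\delta(z)]=-\delta'(z)$. From $h_0=0$, (2.2) and $\frac1k\binom ki=\frac1i\binom{k-1}{i-1}$ we get
$$[\delta(z),Y(u,y)]=\sum_{i\ge1}\frac{(-1)^{i-1}}i(z+y)^{-i}\,Y(h_iu,y)=Y(\delta(z+y)u,y).$$
So Li's result applies to $W=V\otimes\mathbb C[\varepsilon]/(\varepsilon^2)$ and $\Delta(z)=1+\varepsilon\delta(z)$. Restricting to $V$, we obtain a weak module $E=V\oplus\varepsilon V$ whose submodule $\varepsilon V$ and quotient $E/\varepsilon V$ are both the adjoint module.

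We compute its class using $e=\mathbf 1$. We have
$$Y_E(\omega,z)\mathbf 1=e^{zT}(\omega+\varepsilon\delta(z)\omega),$$
where $T$ on the right is the operator of $V$. The coefficient of $z^{-2}$ lies in $\varepsilon V_0$, so $e$ is an allowed choice. The coefficient of $z^{-1}$ is $\varepsilon\tilde h$, where
$$\tilde h=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}T^{k-1}h_k\omega\in V_1.$$
Skew symmetry and $h_0=0$ give $Th=\omega_0h=T\tilde h$. By Lemma 2.1, $\tilde h=h$. So $E$ has class $h+TV_0$. ∎

The modules $E$ just constructed are graded by the spaces $V_n\oplus\varepsilon V_n$, so they are admissible. They therefore split when $V$ is rational. Hence $J(V)=(L(0)+L(-1))V$ for every rational vertex operator algebra, whether or not it is of CFT type.

We close with the question, raised in [DLMM], of whether $J_1(V)$ always comes from a Heisenberg tensor factor. A familiar example shows that it does not, even for simple $V$. Let $\mathfrak a$ be the Lie algebra with basis $p,q,d,k$, where $k$ is central and
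$$[d,p]=p,\qquad[d,q]=-q,\qquad[p,q]=k.$$
Give it the invariant symmetric form whose non-zero values on the basis are $(p,q)=(d,k)=1$. Its level one vacuum module is a vertex operator algebra of CFT type, with the conformal vector of Nappi and Witten [NW].

Let $V$ be the simple quotient. Since the form is non-degenerate, $V_1=\mathfrak a$. Since $V_1$ generates $V$, the space $J_1(V)$ is the center $\mathbb Ck$ of $\mathfrak a$, and this is isotropic. A Heisenberg tensor factor would give a non-zero subspace of $J_1(V)$ on which the form is non-degenerate. So $V$ has no such factor, although $J_1(V)\cong\operatorname{Ext}^1_V(V,V)$ is one-dimensional.

## Bibliography

[B] R. Borcherds, Vertex algebras, Kac–Moody algebras, and the Monster, *Proc. Natl. Acad. Sci. USA* **83** (1986), 3068–3071.

[BDHK] B. Bakalov, A. De Sole, R. Heluani, V. Kac, An operadic approach to vertex algebra and Poisson vertex algebra cohomology, *Jpn. J. Math.* **14** (2019), 249–342.

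[BS] R. Biswal, S. J. Sierra, Ideals in enveloping algebras of affine Kac–Moody algebras, arXiv:2112.08334.

[C] V. Chari, Annihilators of Verma modules for Kac–Moody Lie algebras, *Invent. Math.* **81** (1985), 47–58.

[DLMM] C. Dong, H. Li, G. Mason, P. Montague, The radical of a vertex operator algebra, arXiv:q-alg/9608022.

[DM1] C. Dong, G. Mason, On quantum Galois theory, *Duke Math. J.* **86** (1997), 305–321.

[DM2] C. Dong, G. Mason, The radical of a vertex operator algebra associated to a module, arXiv:math/9904155.

[DRY] C. Dong, L. Ren, C. Yang, Hopf actions on vertex algebras, arXiv:2310.08506.

[EK] P. Etingof, D. Kazhdan, Quantization of Lie bialgebras, V, *Selecta Math.* **6** (2000), 105–130.

[L1] H. Li, Symmetric invariant bilinear forms on vertex operator algebras, *J. Pure Appl. Algebra* **96** (1994), 279–297.

[L2] H. Li, The physics superselection principle in vertex operator algebra theory, *J. Algebra* **196** (1997), 436–457.

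[L3] H. Li, Simple vertex operator algebras are nondegenerate, *J. Algebra* **267** (2003), 199–211.

[LL] J. Lepowsky, H. Li, *Introduction to Vertex Operator Algebras and Their Representations*, Progress in Mathematics **227**, Birkhäuser, 2004.

[M] W. S. Martindale III, Prime rings satisfying a generalized polynomial identity, *J. Algebra* **12** (1969), 576–584.

[NW] C. Nappi, E. Witten, Wess–Zumino–Witten model based on a nonsemisimple group, *Phys. Rev. Lett.* **71** (1993), 3751–3753.

[PT] T. A. Pham, H. Tan, Nonzero central quotients of the Virasoro enveloping algebra are simple, arXiv:2611.33310.
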